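# A short proof of the determinant formula for the Ihara zeta function of a self-similar graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guido, Isola and Lapidus proved an Ihara–Bass determinant formula for self-similar infinite graphs. We give a short, self-contained proof. Once the boundary of each approximating graph is deleted, the copies of one generation lie disjointly inside the next. Normalized counts of edges and cycles therefore increase, and the formula is the limit of an identity between finite matrices. We also extend the formula to the whole disc $|u|<1/(d-1)$, where $d$ is the maximum degree.

## 1. Statement and background

### Self-similar graphs

Let $X$ be an infinite connected simple graph with maximum degree $d<\infty$. The *frontier* $\mathcal F(K)$ of a subgraph $K$ is the set of its vertices that have a neighbour outside $K$.

Let $K_1\subset K_2\subset\cdots$ be finite subgraphs with union $X$, and put $k_n=|VK_n|$. For each $n$, let $\mathcal G_n$ be a finite set of isomorphisms from $K_n$ onto subgraphs of $X$. Write $\mathcal G(n,m)$ for the set of products $\gamma_{m-1}\cdots\gamma_n$ with $\gamma_i\in\mathcal G_i$, where $\mathcal G(n,n)=\{\mathrm{id}\}$. Put

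$$\mathcal G(n)=\bigcup_{m\ge n}\mathcal G(n,m),\qquad \partial_n=\bigcup_{\gamma\in\mathcal G(n)}\gamma^{-1}\mathcal F(\gamma K_n).$$

Following [GIL, Definition 2.2], $X$ is *self-similar* if:

- **(S1)** $K_{n+1}=\bigcup_{\gamma\in\mathcal G_n}\gamma K_n$;
- **(S2)** for distinct $\gamma,\gamma'\in\mathcal G_n$, every common vertex of $\gamma K_n$ and $\gamma'K_n$ lies in the frontier of both;
- **(S3)** $|\partial_n|/k_n\to0$.

As in [GIL] (see the proof of Lemma 7.5 there), vertices of $K_n$ outside $\partial_n$ are understood to have the same degree in $K_n$ as in $X$. This *degree convention* is automatic for induced subgraphs.

### The zeta function

A closed path is *reduced* if it has no backtracking when read cyclically. A *prime cycle* is a reduced closed path that is not a proper power, taken up to a shift of its starting point. Consider the equivalence relation on prime cycles generated by $C\sim\gamma C$, for $C\subset K_n$ and $\gamma\in\mathcal G_n$. For a class $c$, let $|c|$ be the length of its members. Its *average multiplicity* is

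$$\mu(c)=\lim_{n\to\infty}\frac{\#\{C\in c: C\subset K_n\}}{k_n},\tag{1}$$

and the zeta function is

$$Z(u)=\prod_c\,(1-u^{|c|})^{-\mu(c)}.$$

All logarithms and powers use the principal branch.

In [GIL], the numerator of (1) is written as $|\mathcal G(s(C),n)|$, where $s(C)$ is the "size" of $C$, and the proof there takes the two numbers to be equal. Section 4 proves this equality under conditions that cover the four examples of [GIL]. It also shows that without the equality the printed formula can be false, so (1) is the reading needed in general.

### The determinant

For a graph $Y$ with degrees at most $d$, let $A_Y$ and $D_Y$ be its adjacency and degree operators on $\ell^2(VY)$. Put

$$Q_Y=D_Y-I,\qquad R_Y=uA_Y-u^2Q_Y,\qquad \Delta_Y(u)=I-R_Y .$$

Let $\alpha=\frac12\bigl(d+\sqrt{d^2+4d}\bigr)$. For $|u|<1/\alpha$ we have $\|R_Y\|\le\rho:=d|u|+d|u|^2<1$, so

$$\log\Delta_Y(u)=-\sum_{j\ge1}R_Y^{\,j}/j.\tag{2}$$

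For operators on $\ell^2(VX)$, the trace and determinant of [GIL] are

$$\tau(T)=\lim_{n\to\infty}\frac1{k_n}\sum_{v\in VK_n}T(v,v),\qquad {\det}_\tau T=\exp\tau(\log T).$$

Finally, put $\chi(Y)=|VY|-|EY|$ for finite $Y$, and

$$\chi_{\rm av}=\lim_{n\to\infty}\chi(K_n)/k_n,\qquad \mathbb D=\{u\in\mathbb C:|u|<1/(d-1)\}.$$

We do not assume that any of these limits exists.

**Theorem 1** (the determinant formula, [GIL, Theorem 7.8]). *Let $X$ be self-similar. The limits $\mu(c)$ and $\chi_{\rm av}$ exist, and the product $Z$ converges locally uniformly on $\mathbb D$. For $|u|<1/\alpha$, the limit $\tau(\log\Delta_X(u))$ exists and*

$$\frac1{Z(u)}=(1-u^2)^{-\chi_{\rm av}}\,{\det}_\tau\bigl(I-uA_X+u^2Q_X\bigr).\tag{3}$$

**Theorem 2.** *For every $u\in\mathbb D$, the convex hull of the spectrum of $\Delta_X(u)$ misses $(-\infty,0]$, the determinant exists, and (3) holds. Moreover, the Ihara zeta functions of the finite graphs $K_n$ satisfy $Z_{K_n}^{1/k_n}\to Z$ locally uniformly on $\mathbb D$, where the holomorphic roots are normalized to be $1$ at $0$.*

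### Previous proofs

For finite graphs the formula is due to Ihara [I], Hashimoto [H] and Bass [B]. The proof for self-similar graphs in [GIL] adapts the method of Stark and Terras [ST]. It has four stages:

1. Construct a trace on a C\*-algebra by Cauchy estimates.
2. Derive recursions for non-backtracking paths and for closed paths with tails, with further boundary estimates.
3. Sum the recursions as operator generating functions.
4. Integrate a logarithmic derivative, using the trace property.

Sato [S] extended the result to Bartholdi zeta functions. The later account of Guido and Isola [GI] follows the same four stages. Kousaka [K] obtained a vertex-by-vertex formula for bounded-degree graphs, again by counting tails and for $|u|<1/\alpha$.

The most general treatment I know is that of Lenz, Pogorzelski and Schmidt [LPS]. They prove a determinant formula for measure graphs, using groupoids, Connes' noncommutative integration and von Neumann algebras. Their continuity theorem covers the approximation of $Z$ by finite graphs.

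### What is new

The contribution is the proof. Its key step is the nesting statement in Lemma 4. This gives at once the existence of $\mu$ and $\chi_{\rm av}$ and the passage to the limit in the Euler product, where there may be infinitely many classes of a given length. The existence of the determinant then follows from the formula itself. None of the four stages above is needed. Beyond linear algebra, Theorem 1 uses only monotone and dominated convergence.

Theorem 2 closes the gap between the two discs noted in [GIL, Remark 7.9]. I have not found this extension for irregular self-similar graphs in the literature. I claim no novelty for the approximation statement, which is a by-product.

Several ingredients are known. The proof of the finite formula, included for completeness, is a known one; see Watanabe and Fukumizu [WF] for a weighted version. Disjointness of the interiors of copies, and monotonicity of $|\mathcal G(s,n)|/k_n$, are used in [GIL, §§3, 6]. Comparing finite and infinite traces power by power is standard; compare [CM] and [GIL, §9]. The quadratic estimate in Section 3 adapts an argument of Kotani and Sunada [KS] for finite graphs.

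## 2. Proof of Theorem 1

In a graph with degrees at most $d$, at most $b_m=d(d-1)^{m-1}$ prime cycles of length $m$ pass through a given vertex. The series

$$M(u)=\sum_{m\ge1}b_m\,|\log(1-u^m)|$$

converges locally uniformly on $\mathbb D$. For a finite such graph $Y$, the same is therefore true of

$$\Lambda_Y(u)=\sum_{C\subset Y\text{ prime}}\log(1-u^{|C|}),$$

and $Z_Y=\exp(-\Lambda_Y)$.

**Lemma 3** (Ihara–Bass). *For every finite graph $Y$ with degrees at most $d$, and $|u|<1/\alpha$,*

$$\Lambda_Y(u)=-\chi(Y)\log(1-u^2)+\operatorname{tr}\log\Delta_Y(u).\tag{4}$$

*Proof.* For a vertex $v$ and an oriented edge $e$, let $S(v,e)=1$ if $e$ starts at $v$, and $T(v,e)=1$ if $e$ ends at $v$. All other entries are $0$. Let $J$ be the permutation matrix that reverses oriented edges. Then

$$ST^{\top}=A_Y,\qquad SJT^\top=D_Y,\qquad (I+uJ)^{-1}=\frac{I-uJ}{1-u^2},\qquad \det(I+uJ)=(1-u^2)^{|EY|}.$$

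The matrix $B=T^\top S-J$ has entry $1$ at $(e,f)$ if $f$ follows $e$ without backtracking, and $0$ otherwise. Its row sums are at most $d-1$, and $\operatorname{tr}B^m$ counts reduced closed paths of length $m$. A prime cycle $C$ accounts for $|C|$ of these paths when $|C|$ divides $m$. Hence $\Lambda_Y=-\sum_m u^m\operatorname{tr}B^m/m$, and so $e^{\Lambda_Y}=\det(I-uB)$.

The identity $\det(I-UV)=\det(I-VU)$ now gives

$$\begin{aligned}
e^{\Lambda_Y}=\det(I+uJ-uT^\top S)&=(1-u^2)^{|EY|}\det\bigl(I-uS(I+uJ)^{-1}T^\top\bigr)\\
&=(1-u^2)^{|EY|}\det\Bigl(I-\frac{uA_Y-u^2D_Y}{1-u^2}\Bigr)\\
&=(1-u^2)^{-\chi(Y)}\det\Delta_Y(u).
\end{aligned}$$

Thus the two sides of (4) have the same exponential. They are continuous and vanish at $0$, so they are equal. ∎

Define the *core* $H_n$ to be $K_n$ with the vertices of $\partial_n$ deleted.

**Lemma 4.** *The graphs $\gamma H_n$, for $\gamma\in\mathcal G_n$, are pairwise disjoint subgraphs of $H_{n+1}$.*

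*Proof.* Let $v$ be a vertex of $H_n$. Then $\gamma v\notin\mathcal F(\gamma K_n)$, so by (S2) $\gamma v$ lies in no other copy $\gamma'K_n$.

Suppose that $\gamma v\in\partial_{n+1}$. Then, for some $\eta\in\mathcal G(n+1)$, the vertex $\eta\gamma v$ has a neighbour outside $\eta K_{n+1}$, hence outside $\eta\gamma K_n$. Since $\eta\gamma\in\mathcal G(n)$, this gives $v\in\partial_n$, a contradiction. ∎

We apply (4) to $Y=H_n$, divide by $k_n$, and let $n\to\infty$.

**Cycles and edges.** Put

$$\mu_n(c)=\#\{C\in c:C\subset H_n\}/k_n .$$

By Lemma 4, $H_{n+1}$ contains at least $|\mathcal G_n|$ times as many edges as $H_n$, and at least $|\mathcal G_n|$ times as many members of $c$. By (S1), $k_{n+1}\le|\mathcal G_n|k_n$. So $|EH_n|/k_n$ and $\mu_n(c)$ are nondecreasing in $n$. They are bounded, since

$$|EH_n|/k_n\le d,\qquad \sum_{|c|=m}\mu_n(c)\le b_m,$$

and therefore they converge.

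Passing from $H_n$ to $K_n$ adds only $O(|\partial_n|)=o(k_n)$ vertices, edges, and prime cycles of any fixed length. Hence $\chi_{\rm av}$ and $\mu(c)$ exist, and

$$\chi(H_n)/k_n\to\chi_{\rm av},\qquad \mu_n(c)\uparrow\mu(c).\tag{5}$$

By monotone convergence, $\sum_{|c|=m}\mu(c)\le b_m$. So $\Lambda(u)=\sum_c\mu(c)\log(1-u^{|c|})$ converges absolutely and locally uniformly on $\mathbb D$, and $Z=e^{-\Lambda}$. By dominated convergence,

$$\frac{\Lambda_{H_n}(u)}{k_n}=\sum_c\mu_n(c)\log(1-u^{|c|})\longrightarrow\Lambda(u)\quad\text{locally uniformly on }\mathbb D.\tag{6}$$

**The trace.** Fix $|u|<1/\alpha$ and put

$$\delta_{n,j}=\frac1{k_n}\Bigl(\sum_{v\in VK_n}R_X^{\,j}(v,v)-\operatorname{tr}R_{H_n}^{\,j}\Bigr).$$

The entry $R_Y^{\,j}(v,v)$ depends only on the ball of radius $j$ about $v$ in $Y$. If $v\in VK_n$ is at distance more than $j$ from $\partial_n$, this ball is the same in $X$ and in $H_n$, because $\mathcal F(K_n)\subset\partial_n$. At most $(d+1)^j|\partial_n|=o(k_n)$ vertices fail this condition. Hence $\delta_{n,j}\to0$ for each $j$.

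Also $|\delta_{n,j}|\le2\rho^j$, so $\sum_j\delta_{n,j}/j\to0$. By (2), this says that

$$\frac1{k_n}\sum_{v\in VK_n}\bigl(\log\Delta_X(u)\bigr)(v,v)=\frac1{k_n}\operatorname{tr}\log\Delta_{H_n}(u)+o(1).$$

By (4), (5) and (6), the right side converges. Therefore $\tau(\log\Delta_X(u))$ exists, and

$$\tau(\log\Delta_X(u))=\Lambda(u)+\chi_{\rm av}\log(1-u^2).\tag{7}$$

Exponentiating gives (3). This completes the proof of Theorem 1. ∎

## 3. Proof of Theorem 2

Let $u\in\mathbb D$ and let $\xi\in\ell^2(VX)$ be a unit vector. Put $a=\langle A_X\xi,\xi\rangle$ and $q=\langle Q_X\xi,\xi\rangle$. Then $0\le q\le d-1$. Also $|a|\le q+1$, because $D_X\pm A_X\ge0$. If $z_1,z_2$ are the roots of $z^2-az+q$, then

$$\langle\Delta_X(u)\xi,\xi\rangle=1-au+qu^2=(1-z_1u)(1-z_2u).$$

A non-real root has modulus $\sqrt q$. A real root satisfies $z^2+q\le(q+1)|z|$, that is, $(|z|-1)(|z|-q)\le0$. In both cases $|z_i|\le\max(1,q)\le d-1$.

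The numerical range of $\Delta_X(u)$ therefore lies in the compact set

$$\{(1-w_1)(1-w_2):|w_1|,|w_2|\le(d-1)|u|\}.$$

This set misses $(-\infty,0]$, since both factors have positive real part. The closure of the numerical range of a bounded operator is convex (Toeplitz–Hausdorff) and contains the spectrum. This proves the assertion about the spectrum.

The holomorphic functional calculus now defines $\log\Delta_X(u)$ as a holomorphic function on $\mathbb D$ extending (2). The averages of its diagonal over $VK_n$ are holomorphic and bounded by $\|\log\Delta_X(u)\|$. They converge near $0$ by Theorem 1, so by Vitali's theorem they converge locally uniformly on $\mathbb D$. The identity theorem extends (7), and hence (3), to $\mathbb D$.

Finally, a prime cycle in $K_n$ that is not in $H_n$ meets $\partial_n$. Thus $|\Lambda_{K_n}-\Lambda_{H_n}|\le|\partial_n|\,M$. The approximation statement follows from (6) and (S3). ∎

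## 4. Comparison with the formulation in [GIL]

Nothing in this section is used in the proofs above.

### The multiplicities

The *size* $s(C)$ of a prime cycle is the least $s$ such that $C\subset\gamma K_s$ for some $\gamma\in\mathcal G(s)$. The exponent printed in [GIL, Definition 6.3] is $\lim_n|\mathcal G(s(C),n)|/k_n$. The proof of Proposition 6.4(iii) there uses, without proof, the identity

$$\#\{C'\sim C:C'\subset K_n\}=|\mathcal G(s(C),n)|\qquad(n\ge s(C)).\tag{8}$$

Whenever (8) holds, even up to an error $o(k_n)$, the printed exponent equals (1), and Theorem 1 is literally the printed theorem.

**Proposition 5.** *Identity (8) holds if, for every $n$:*

*(a) the inclusion $K_n\to K_{n+1}$ belongs to $\mathcal G_n$;*

*(b) no prime cycle lies in both $\gamma K_n$ and $\gamma'K_n$ for distinct $\gamma,\gamma'\in\mathcal G_n$.*

*Proof.* Consider pairs $(n,C)$ with $C$ a prime cycle in $K_n$. Call $(n,C)$ the *parent* of $(n+1,\gamma C)$, for $\gamma\in\mathcal G_n$. By (b), a pair has at most one parent, and $\gamma$ is then unique. Taking parents repeatedly leads to a unique parentless pair $(s,C_0)$, the *root*.

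By (a), $(n,C)$ is the parent of $(n+1,C)$, so the root depends only on $C$. The cycles $C$ and $\gamma C$ have the same root, and $C\sim C_0$. Hence two cycles are equivalent exactly when they have the same root.

The cycles in $K_n$ with root $(s,C_0)$ are the $\gamma C_0$ with $\gamma\in\mathcal G(s,n)$. They are distinct, because (b) recovers the factors of $\gamma$ one at a time.

It remains to check that $s=s(C)$. Since $C=\gamma C_0\subset\gamma K_s$ for some $\gamma\in\mathcal G(s)$, we have $s(C)\le s$. Conversely, if $C\subset\eta K_m$ with $\eta\in\mathcal G(m,n)$, then the chain of parents from $(n,C)$ reaches level $m$, so $m\ge s$. ∎

The gasket, Vicsek, Lindstrom and carpet graphs of [GIL] satisfy (a) by construction. They satisfy (b) because two copies meet in at most a vertex or a straight path.

**The printed exponent cannot be used in general.** Take the gasket graph. Here $K_1$ is a triangle, $k_n=(3^n+3)/2$, and each $\mathcal G_n$ consists of three translations. The two orientations of $K_1$ lie in different classes, each with printed exponent $\lim 3^{n-1}/k_n=2/3$.

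Now replace the inclusion in $\mathcal G_1$ by a reflection of the triangle $K_1$ onto itself. Conditions (S1)–(S3) still hold. The sizes, the numbers $|\mathcal G(s,n)|$ and the right side of (3) are unchanged. But the two classes merge, and no other class changes. The product with the printed exponents thus loses a factor $(1-u^3)^{-2/3}$ and no longer satisfies (3). Definition (1) gives the merged class its correct multiplicity $4/3$.

### The degree convention

This convention cannot be dropped either. In the ladder $\{0,1,2,\dots\}\times\{0,1\}$, let $K_n$ consist of the full ladder over $[0,4^n]$ and the two rails, without rungs, over $[2\cdot4^n,3\cdot4^n]$. Translating the two parts separately covers $K_{n+1}$ by four copies of $K_n$, and (S1)–(S3) hold. Here $\chi_{\rm av}=-1/4$. The coefficient of $u^2$ in (7) would be $1/2$ on the left and $1/4$ on the right.

### The trace on other operators

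Lemma 4 also gives the existence and trace property of $\tau$ on all the geometric operators of [GIL], which is Theorem 3.1 there. Such an operator $T$ is bounded and, for some $r$, has the following two properties:

- $T(v,w)=0$ when $v$ and $w$ are at distance more than $r$;
- $T(\gamma v,\gamma v)=T(v,v)$ when $\gamma\in\mathcal G_n$ and the $r$-balls about $v$ and $\gamma v$ lie in $K_n$ and $\gamma K_n$ respectively.

Let $W_n$ be the set of vertices whose $r$-ball lies in $H_n$, so that $|W_n|/k_n\to1$. For $w\in VH_n$ and $\gamma\in\mathcal G_n$, the vertex $\gamma w$ lies in $H_{n+1}$ and in no other copy of $K_n$. So all its edges belong to $\gamma K_n$. It follows that $\gamma$ maps the $r$-ball about each $v\in W_n$ onto the $r$-ball about $\gamma v$. The sets $\gamma W_n$ are therefore disjoint subsets of $W_{n+1}$.

Let $f(v)$ be $\|T\|+\operatorname{Re}T(v,v)$ or $\|T\|+\operatorname{Im}T(v,v)$. Then $k_n^{-1}\sum_{v\in W_n}f(v)$ is bounded and nondecreasing, so $\tau(T)$ exists.

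For two such operators $T$ and $T'$, expand $\sum_{v\in VK_n}(TT'-T'T)(v,v)$. The terms with both indices in $K_n$ cancel, and the remainder is $O(|\partial_n|)$. So $\tau(TT'-T'T)=0$. Both conclusions pass to norm limits, because each diagonal average is a state.
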